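# A short proof of the existence of dislocation states on a tube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hempel, Kohlmann, Stautz and Voigt proved that a dislocation between two bounded, not necessarily periodic, potentials on a cylinder creates eigenvalues in spectral gaps. We give a short, elementary proof. It restricts the energy form to the functions that solve the equation outside the inserted piece of tube. If the energy eventually stayed off the spectrum, the Morse index of the restricted form would be constant and finite, yet it tends to infinity. The proof does not use the gap hypothesis, so it also establishes an extension conjectured by those authors.

## 1. The result

Let $\mathbb T=\mathbb R/\mathbb Z$, $S=\mathbb R\times\mathbb T$ and $S^+=(0,\infty)\times\mathbb T$. Let $L=-\Delta$ be the self-adjoint Laplacian in $L^2(S)$, with form domain $H^1(S)$. Given bounded measurable functions $V^{(1)},V^{(2)}\colon S\to\mathbb R$, put

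$$
H_t=L+V_t,\qquad 
V_t(x,y)=\begin{cases}V^{(1)}(x,y),&x\ge0,\\ V^{(2)}(x+t,y),&x<0.\end{cases}
$$

Let $D$ be the Dirichlet realization of $-\Delta+V^{(2)}$ in $L^2(S^+)$, with form domain $H^1_0(S^+)$.

**Theorem.** *If $E>\inf\sigma_{\rm ess}(D)$, then there is a sequence $0\le\tau_j\to\infty$ such that $E\in\sigma(H_{\tau_j})$ for all $j$.*

### Previous work

Dislocations of periodic potentials were studied by Korotyaev [8] and by Hempel and Kohlmann [6]. The best previous result for general potentials is due to Hempel, Kohlmann, Stautz and Voigt [7, Theorem 1.1]. It is the Theorem above under the additional hypothesis

$$
E\notin\sigma(L+V^{(1)})\cup\sigma(L+V^{(2)}).\tag{G}
$$

In Remark (c) following their theorem, they conjecture that $\sigma$ can be replaced by $\sigma_{\rm ess}$ in (G).

Their proof truncates the tube, removes the resulting spurious eigenvalues by non-local correction terms in the manner of Deift and Hempel [1], counts eigenvalues, and passes to the limit. It uses Hilbert–Schmidt bounds for Dirichlet decoupling, exponential decay estimates, a uniform bound on the number of boundary states, a spectral shift inequality, and continuity of eigenvalue branches.

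I know of no other proof in this generality. The later index theorems of Drouot [2] and Gontier [4, 5] concern families that are periodic in the parameter $t$, which $H_t$ need not be.

### What is new

1. **A simpler proof.** Section 2 uses no truncation and none of the tools just listed. Beyond basic Hilbert space theory, it needs only two textbook facts about a bounded section $K$ of the tube: the embedding $H^1(K)\subset L^4(K)$ is bounded (Sobolev), and the embedding $H^1(K)\subset L^2(K)$ is compact (Rellich).
2. **A stronger statement.** Hypothesis (G) is removed altogether. In particular, the conjecture of [7] holds.

Two ideas are retained from [7]: a change of variables confines the dislocation to a compact set, and a long inserted piece carries many Dirichlet states below $E$. No result of [7] is used. Restricting a form to solutions is familiar from the Dirichlet-to-Neumann method, as in Friedlander [3]. The square root in Step 2 is the device from Palais's proof of the Morse lemma [9].

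## 2. Proof of the Theorem

Suppose, for a contradiction, that there is $T\ge1$ such that

$$
E\notin\sigma(H_t)\qquad\text{for all }t\ge T.\tag{1}
$$

### Step 1. Rescaling the inserted piece

Let $\mathcal H=H^1(S)$ and $M=[0,1]\times\mathbb T$. For $t\ge T$ put

$$
\varphi_t(x)=\begin{cases}x-t,&x\le0,\\ t(x-1),&0\le x\le1,\\ x-1,&x\ge1,\end{cases}
\qquad (U_tf)(x,y)=f(\varphi_t(x),y).
$$

Since $\varphi_t$ is bi-Lipschitz, $U_t$ is an isomorphism of $\mathcal H$. It transforms the form of $H_t-E$ into

$$
q_t(u,v)=\int_{S\setminus M}\big(\nabla u\cdot\nabla\bar v+Wu\bar v\big)
+\int_M\big(t^{-1}u_x\bar v_x+t\,u_y\bar v_y+w_t\,u\bar v\big).\tag{2}
$$

Here $w_t(x,y)=t\,(V^{(2)}(tx,y)-E)$, while $W(x,y)$ equals $V^{(2)}(x,y)-E$ for $x<0$ and $V^{(1)}(x-1,y)-E$ for $x>1$. **The first integral does not depend on $t$.**

Write $q_t(u,v)=\langle A_tu,v\rangle_{\mathcal H}$, with $A_t$ bounded and self-adjoint on $\mathcal H$. We record two properties.

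*The map $t\mapsto A_t$ is norm continuous.* The Hölder and Sobolev inequalities give

$$
\|A_t-A_s\|\le|t^{-1}-s^{-1}|+|t-s|+C\|w_t-w_s\|_{L^2(M)}.
$$

The last term tends to $0$ as $t\to s$. This is clear for continuous $V^{(2)}$, and follows in general by approximating $V^{(2)}$ in $L^2((0,s+1)\times\mathbb T)$.

*Each $A_t$ is boundedly invertible.* For $c>\|V_t\|_\infty$, the map $J=(H_t+c)^{1/2}U_t^{-1}$ is an isomorphism from $\mathcal H$ onto $L^2(S)$, and

$$
A_t=J^*g(H_t)J,\qquad g(\lambda)=\frac{\lambda-E}{\lambda+c}.
$$

The function $g$ is bounded on $\sigma(H_t)$, and by (1) so is $1/g$.

Now define

$$
Y=\{v\in\mathcal H: v=0\text{ on }M\},\qquad
X=\{u\in\mathcal H: q_t(u,v)=0\text{ for all }v\in Y\}.
$$

Thus $X$ consists of the functions that solve the equation weakly outside $M$. By (2), $X$ is a closed subspace, it is independent of $t$, and it contains every $u\in\mathcal H$ supported in $M$. Let

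$$
n(t)=\sup\{\dim N:\ N\subset X\text{ is a subspace on which }q_t\text{ is negative definite}\}.
$$

We show that $n$ is constant on $[T,\infty)$, that $n(T)<\infty$, and that $n(t)\to\infty$.

### Step 2. The index $n(t)$ is constant

Fix $s\ge T$. For $t\ge T$ close to $s$, the operator $B=A_s^{-1}(A_t-A_s)$ has norm less than $1$. For all $u,v\in\mathcal H$,

$$
q_s(Bu,v)=q_t(u,v)-q_s(u,v)=q_s(u,Bv).\tag{3}
$$

The middle expression vanishes for $v\in Y$, so $B$ maps $\mathcal H$ into $X$.

Define $R=(1+B)^{1/2}$ and $R^{-1}=(1+B)^{-1/2}$ by their norm-convergent binomial series. Both map the closed subspace $X$ into itself, so $R$ is a linear bijection of $X$. The coefficients of the series are real, so (3) shows that $R$ is symmetric with respect to $q_s$. Hence

$$
q_s(Ru,Ru)=q_s\big((1+B)u,u\big)=q_t(u,u).
$$

It follows that $n(t)=n(s)$. Being locally constant, $n$ is constant on $[T,\infty)$.

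### Step 3. The index $n(T)$ is finite

Let $K=[-1,2]\times\mathbb T$. Choose a smooth real function $\eta=\eta(x)$ that equals $0$ on $M$ and $1$ outside $K$. Let $u\in X$. For every $v\in\mathcal H$ we have $\eta v\in Y$, so

$$
\begin{aligned}
q_T(\eta u,v)&=q_T(\eta u,v)-q_T(u,\eta v)\\
&=\int_S\eta'\,(u\bar v_x-u_x\bar v)
=\int_K u\,(2\eta'\bar v_x+\eta''\bar v),
\end{aligned}
$$

where the last step is an integration by parts. Thus $\|A_T(\eta u)\|_{\mathcal H}\le C_1\|u\|_{L^2(K)}$. Since $A_T$ is invertible,

$$
\|u\|_{L^2(S)}\le\|u\|_{L^2(K)}+\|\eta u\|_{\mathcal H}\le C_2\|u\|_{L^2(K)}.
$$

If also $q_T(u,u)\le0$, then (2) gives $\|\nabla u\|_{L^2(S)}\le C_3\|u\|_{L^2(S)}$, because $W$ and $w_T$ are bounded. So there is a constant $C_4>0$ such that

$$
\|u\|_{\mathcal H}\le C_4\|u\|_{L^2(K)}\qquad\text{whenever }u\in X\text{ and }q_T(u,u)\le0.\tag{4}
$$

By Rellich's theorem, the restriction map $\mathcal H\to L^2(K)$ is compact. It therefore differs from some finite-rank operator $F$ by less than $1/C_4$ in norm. A nonzero $u$ with $Fu=0$ then violates the inequality in (4). Hence $F$ is injective on every subspace of $X$ on which $q_T$ is negative definite, and $n(T)\le\operatorname{rank}F<\infty$.

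### Step 4. The index $n(t)$ tends to infinity

Since $E>\inf\sigma_{\rm ess}(D)$, the spectral subspace of $D$ for $(-\infty,E)$ is infinite-dimensional. On this subspace of $H^1_0(S^+)$ the form

$$
d(f,h)=\int_{S^+}\big(\nabla f\cdot\nabla\bar h+(V^{(2)}-E)f\bar h\big)
$$

is negative definite. So for each $k$ there are $f_1,\dots,f_k\in H_0^1(S^+)$ for which the matrix $\big(d(f_i,f_j)\big)$ is negative definite. This is an open condition, so by density we may take $f_i\in C_c^\infty(S^+)$.

For all large $t$, the functions $u_i(x,y)=f_i(tx,y)$, extended by zero, are supported in $M$. They therefore belong to $X$, and (2) gives $q_t(u_i,u_j)=d(f_i,f_j)$. Thus $n(t)\ge k$ for all large $t$.

Taking $k>n(T)$ contradicts Step 2. So (1) fails for every $T\ge1$, which proves the Theorem. $\qquad\blacksquare$

## 3. The spectral points are bound states

The Theorem already contains both [7, Theorem 1.1] and the conjectured extension. For completeness, we add the standard argument that in these cases $E$ is a discrete eigenvalue (compare [7, Proposition 2.3]).

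**Corollary.** *Suppose that $E>\inf\sigma_{\rm ess}(D)$ and $E\notin\sigma_{\rm ess}(L+V^{(k)})$ for $k=1,2$. Then $E$ is an isolated eigenvalue of finite multiplicity of $H_{\tau_j}$ for some sequence $\tau_j\to\infty$.*

*Proof.* By the Theorem, it suffices to show that $E\notin\sigma_{\rm ess}(H_t)$ for each $t$. Otherwise Weyl's criterion gives a singular sequence: functions $f_m\in H^2(S)$ with $\|f_m\|_{L^2}=1$, $f_m\rightharpoonup0$ and $(H_t-E)f_m\to0$. This sequence is bounded in $H^2(S)$. By Rellich's theorem, it tends to $0$ in $H^1$ of every bounded section.

Let $\chi_+(x)$ be smooth, equal to $0$ for $x\le0$ and to $1$ for $x\ge1$, and put $\chi_-(x)=\chi_+(-x)$. Then

$$
(H_t-E)(\chi_\pm f_m)\to0,\qquad \|\chi_+f_m\|_{L^2}^2+\|\chi_-f_m\|_{L^2}^2\to1.
$$

After passing to a subsequence and normalizing, either $\chi_+f_m$ is a singular sequence for $L+V^{(1)}$ at $E$, or $\chi_-f_m$ is one for a translate of $L+V^{(2)}$. Both are excluded by hypothesis. $\qquad\blacksquare$
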